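\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nots}[thm]{Notation}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\C}{\mathbb C}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\be}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}

\subjclass[2020]{46L05, 46L85}
\keywords{nuclear dimension, Kirchberg algebras, completely positive approximations}

\begin{document}

\title{The nuclear dimension of Kirchberg algebras, by interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
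Winter and Zacharias proved that Kirchberg algebras satisfying the UCT have nuclear dimension at most five. We give a short, direct proof of the sharp form of this theorem: every Kirchberg algebra has nuclear dimension one. The approximations are obtained by interlacing a chain of asymptotically central projections with a chain of finite rank projections on a Hilbert space, and then averaging both chains. The argument uses no classification or uniqueness theorem, no $K$-theory, no absorption or embedding theorem for Cuntz algebras, and no quasidiagonality of cones.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Nuclear dimension was introduced by Winter and Zacharias in \cite{WZ} as a version of covering dimension which can be finite for infinite $C^*$-algebras. Their principal examples were Kirchberg algebras, that is, separable, simple, nuclear, purely infinite $C^*$-algebras. They showed that those satisfying the Universal Coefficient Theorem (UCT) have nuclear dimension at most five \cite[Theorem~7.5]{WZ}.

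This paper gives an elementary proof of that theorem, in the optimal form first reached in \cite[Corollary~9.9]{BBSTWW}: \emph{every Kirchberg algebra has nuclear dimension one}, whether or not it satisfies the UCT. Apart from Stinespring's theorem, the upper bound uses only the completely positive approximation property, excision of states, and basic properties of purely infinite simple $C^*$-algebras. These are listed in Section~\ref{cp}.

The earlier proofs follow three routes. The first estimates the dimension of concrete models and then appeals to Kirchberg--Phillips classification. This is the method of \cite{WZ}, refined by Enders \cite{End} and by Ruiz, Sims and S{\o}rensen \cite{RSS}, who obtained the value one under the UCT. The second, due to Matui and Sato \cite[Theorem~7.1]{MS} and shortened in \cite[Section~3]{BEMSW}, gives the bound three without the UCT. It rests on Kirchberg's isomorphism $A\cong A\ot\Oo_\infty$, on his embedding or absorption theorem for $\Oo_2$, and on the computation of $\dimnuc\Oo_2$ in \cite{WZ}. The third gives the value one in general \cite[Section~9]{BBSTWW}, and was extended to nonsimple algebras in \cite{BGSW}. Here one uses $A\cong A\ot\Oo_\infty$ to split the identity map as $a\ot h+a\ot(\be-h)$. Voiculescu's theorem on quasidiagonality of cones \cite{Voi} supplies finite-dimensional models, and a uniqueness theorem for order zero maps identifies these with the two summands. The bound $\dimnuc(A\ot\mathcal Z)\le1$, announced in \cite{OAI} for all separable nuclear $A$, also applies to Kirchberg algebras once an absorption theorem is invoked.

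We keep the splitting into $h$ and $\be-h$, but replace the absorption, existence and uniqueness theorems by one construction. Let $h$ be the average of asymptotically central projections $q_1\le\dots\le q_N$, and let $\pi:A\to B(H)$ be a large representation. We build a partial isometry $u\in H\ot A$ with $\pi(a)u\approx ua$, and finite rank projections $E_j\in B(H)$, such that
\[
E_1\le uq_1u^*\le E_2\le uq_2u^*\le\dots\le E_N\le uq_Nu^*.
\]
No $E_j$ needs to be close to $uq_ju^*$, or to commute approximately with $\pi(A)$. Nevertheless, since the two chains interlace, the average $k$ of the $E_j$ is within $1/N$ of $uhu^*$. Thus $a\mapsto ha$ is close to the map $a\mapsto k^{1/2}\pi(a)k^{1/2}$, which takes values in a matrix algebra, followed by the $*$-homomorphism $T\mapsto u^*Tu$. Reversing the order treats $\be-h$.

Several ingredients are borrowed. The splitting comes from \cite{MS,BEMSW,BBSTWW}, and step functions built from projections appear in \cite[Theorem~3.3]{BEMSW}. The two lemmas of Section~\ref{cp} are the ingredients of Kirchberg's approximation of nuclear maps by compressions \cite[Lemmas~1.4--1.6 and Proposition~1.7]{KP}; we include proofs. Cutting off by a quasicentral approximate unit, and completing a contraction to an isometry by its defect, are familiar from proofs of Voiculescu's absorption theorem \cite{Arv,Kas}. The relation between $h$, $u$ and $k$ resembles the twisted partitions of unity which Guo, Li, Zhang and Zhu \cite{GLZZ} construct, by geometric means, in uniform Roe algebras. Our contribution is the interlacing argument of Section~\ref{interlacing}, which we have not seen elsewhere.

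Section~\ref{cp} collects the background on completely positive maps. In Section~\ref{intertwiners} we turn it into two existence statements for intertwiners. These are combined in Section~\ref{interlacing} to produce the interlacing chains, and the theorem follows in Section~\ref{kirchberg}. Section~\ref{outlook} comments on the scope of the method.

\section{Completely positive maps}\label{cp}

\noindent
In this section we fix notation and prove two standard lemmas, one expressing nuclearity and the other pure infiniteness. We write c.p.c.\ and u.c.p.\ for contractive and for unital completely positive maps. Such a map has order zero if it preserves orthogonality of positive elements; every $*$-homomorphism does.

\begin{defin}[\cite{WZ}]
We have $\dimnuc A\le d$ if, for every finite $\Ff\subset A$ and $\eps>0$, there are finite-dimensional $C^*$-algebras $F^{(i)}$, c.p.c.\ maps $\psi^{(i)}:A\to F^{(i)}$ and c.p.c.\ order zero maps $\varphi^{(i)}:F^{(i)}\to A$, for $i=0,\dots,d$, such that
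\[
\Big\|\sum_{i=0}^d\varphi^{(i)}\psi^{(i)}(a)-a\Big\|<\eps\quad\text{for }a\in\Ff.
\]
\end{defin}

We shall use the following classical facts.
\begin{itemize}
\item[(A)] If $A$ is unital and nuclear, then $\mathrm{id}_A$ is a point-norm limit of compositions of u.c.p.\ maps $A\to M_m\to A$; see \cite[Proposition~2.2.6 and Theorem~3.8.7]{BO}.
\item[(B)] Let $\omega$ be a state on a unital, simple, infinite-dimensional $C^*$-algebra $B$. For finite $\Ff\subset B$ and $\delta>0$ there is $c\in B_+$ of norm one with $\|cbc-\omega(b)c^2\|<\delta$ for $b\in\Ff$. This is excision of pure states \cite[Proposition~2.2]{AAP}, together with Glimm's result that the pure states of $B$ are weak$^*$ dense in its state space \cite[11.2.4]{Dix}.
\item[(C)] If $A$ is simple and purely infinite, so are its matrix algebras and its nonzero corners, and $A$ has an approximate unit of projections. If $A$ is also unital, then for each nonzero $b\in A_+$ there is $x\in A$ with $x^*bx=\be$. See \cite[Section~4.1]{Ror} and \cite{Zha,BP}.
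\end{itemize}

\begin{nots}
Let $A$ be unital and let $H$ be a Hilbert space. A \emph{column} over $H$ is an element of the algebraic tensor product $H\odot A$; for $H=\C^m$ this is an $m\times1$ matrix over $A$. Products, adjoints and norms are taken in $B(H\oplus\C)\ot_{\min}A$, with $H=B(\C,H)$. So for columns $u,v$ we have $u^*v\in A$ and $uv^*\in B(H)\ot A$. We identify $T\in B(H)$ with $T\ot\be$, so that
\[
T(\xi\ot a)b=T\xi\ot ab.
\]
For any finitely many columns there is a finite rank projection $E\in B(H)$ which \emph{supports} them, meaning that $Eu=u$ for each of them.
\end{nots}

\begin{lem}\label{dilate}
Let $A$ be unital and nuclear, $\Ff\subset A$ finite and $\eps>0$. There are a unital representation $\sigma:A\to B(K)$ and a column $v$ over $K$ such that $v^*v=\be$ and $\|v^*\sigma(a)v-a\|<\eps$ for $a\in\Ff$.
\end{lem}

\begin{proof}
Choose u.c.p.\ maps $\psi:A\to M_m$ and $\varphi:M_m\to A$ with $\|\varphi\psi(a)-a\|<\eps$ on $\Ff$. The matrix $[\varphi(e_{ij})]$ is positive, so $\varphi(e_{ij})=\sum_lb_{li}^*b_{lj}$ for some $b_{li}\in A$. With $(\xi_i)$ the standard basis of $\C^m$, the column $c=\sum_{i,l}\xi_i\ot\xi_l\ot b_{li}$ satisfies $c^*(T\ot\be_m)c=\varphi(T)$ for $T\in M_m$. By Stinespring's theorem, $\psi(a)\ot\be_m=R^*\sigma(a)R$ for a unital representation $\sigma$ and an isometry $R$. Then $v=Rc$ satisfies $v^*\sigma(a)v=\varphi\psi(a)$ for all $a\in A$.
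\end{proof}

\begin{lem}\label{compress}
Let $A$ be unital, simple and purely infinite, $\psi:A\to M_m$ u.c.p., $\Ff\subset A$ finite and $\eps>0$. There is a column $w$ over $\C^m$ such that $ww^*=\be_m$ and $\|waw^*-\psi(a)\|<\eps$ for $a\in\Ff$.
\end{lem}

\begin{proof}
Assume $\be\in\Ff$. The formula $\omega(e_{ij}\ot a)=\psi(a)_{ij}/m$ defines a state on $M_m(A)$, namely $\mathrm{id}\ot\psi$ followed by the vector state of $m^{-1/2}\sum_i\xi_i\ot\xi_i$. Given $\delta>0$, choose $c\in M_m(A)$ as in (B) for the elements $e_{ij}\ot a$, $a\in\Ff$.

By (C), applied to $c^2(c-\frac12)_+^2$, there is $z=(c-\frac12)_+x$ with $z^*c^2z=\be$. Then $z^*z\le4z^*c^2z=4\cdot\be$, so $t=cz$ satisfies
\[
\|t^*(e_{ij}\ot a)t-\omega(e_{ij}\ot a)\be\|\le4\delta\quad\text{for }a\in\Ff.
\]
The $(1,1)$ entry of $t^*(e_{ij}\ot a)t$ is $t_{i1}^*at_{j1}$. Hence the column $w_0$ with entries $\sqrt m\,t_{i1}^*$ satisfies $\|w_0aw_0^*-\psi(a)\|\le4m^2\delta$ on $\Ff$. In particular $w_0w_0^*$ is close to $\be_m$, and $w=(w_0w_0^*)^{-1/2}w_0$ works if $\delta$ is small enough.
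\end{proof}

\section{Intertwiners}\label{intertwiners}

\noindent
In this section and the next, $A$ is a unital Kirchberg algebra. Choose increasing, finite, self-adjoint sets $\Ff_n$ of contractions whose union is dense in the unit ball of $A$. Let $\sigma_n$ be a representation given by Lemma~\ref{dilate} for $\Ff_n$ and $1/n$, and let $\pi:A\to B(H)$ be the direct sum of uncountably many copies of each $\sigma_n$.

We work with bounded sequences indexed by $n$, and usually suppress the index. Operations, equations and inequalities are understood termwise, and hold exactly. We write $x\approx y$ if $\|x_n-y_n\|\to0$.

\begin{defin}
\begin{enumerate}
\item A bounded sequence $s$ in $A$ is \emph{asymptotically central} if $as\approx sa$ for all $a\in A$.
\item A bounded sequence $u$ of columns over $H$ is an \emph{intertwiner} if $\pi(a)u\approx ua$ for all $a\in A$.
\item A \emph{scalar projection} is a sequence of finite rank projections in $B(H)$.
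\end{enumerate}
\end{defin}

The asymptotically central sequences form a $C^*$-algebra, and the intertwiners form a right module over it. If $u$ and $v$ are intertwiners, then $u^*v$ is asymptotically central. Any finitely many intertwiners are supported by a scalar projection.

A bounded sequence $u$ of columns is an intertwiner as soon as
\begin{equation}\label{criterion}
u^*\pi(a)u\approx u^*ua\ \text{ for all }a,\qquad\text{or}\qquad uau^*\approx uu^*\pi(a)\ \text{ for all }a.
\end{equation}
Indeed, in the first case $d=\pi(a)u-ua$ satisfies
\[
d^*d=\big(u^*\pi(a^*a)u-u^*\pi(a^*)ua\big)-a^*\big(u^*\pi(a)u-u^*ua\big)\approx0.
\]
In the second case the same computation applies to $au^*-u^*\pi(a)$.

The next lemma contains all that we need about $A$.

\begin{lem}\label{two}
Let $E$ be a scalar projection.
\begin{enumerate}
\item There is an intertwiner $v$ with $v^*v=\be$ and $Ev=0$.
\item There is an intertwiner $y$ with $\|y\|\le1$ and $Eyy^*E=E$.
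\end{enumerate}
\end{lem}

\begin{proof}
(i) The finite-dimensional space $E_nH$ lies in countably many summands of $\pi$, so it is orthogonal to some copy of $\sigma_n$. Let $v_n$ be the column from Lemma~\ref{dilate}, placed in that copy. Then $v^*\pi(a)v\approx a$, and \eqref{criterion} applies.

(ii) Fix $n$. Choose nonzero finite rank projections $E_n\le G_0\le G_1\le\dots\le G_{n+1}$ with $\pi(\Ff_n)G_iH\subset G_{i+1}H$, and put $e_n=\frac1n\sum_{i=1}^nG_i$. For $a\in\Ff_n$ and $1\le i\le n$, the operators
\[
D_i(a):=(\be-G_i)\pi(a)G_i=(G_{i+1}-G_i)\pi(a)(G_i-G_{i-1})
\]
have pairwise orthogonal ranges and pairwise orthogonal supports. Since $[\pi(a),G_i]=D_i(a)-D_i(a^*)^*$, we get $\|[\pi(a),e_n]\|\le2/n$.

By Lemma~\ref{compress} there is a column $w_n$ over $G_nH$ with $w_nw_n^*=G_n$ and $\|w_naw_n^*-G_n\pi(a)G_n\|<1/n$ for $a\in\Ff_n$. Put $y_n=e_nw_n$. Then $yy^*=e^2$, and
\[
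yay^*\approx e\pi(a)e\approx yy^*\pi(a)\quad\text{for }a\in A.
\]
So $y$ is a contractive intertwiner by \eqref{criterion}. Finally, $eE=E$ gives $Eyy^*E=E$.
\end{proof}

\begin{cor}\label{isometries}
For every $N$ there are asymptotically central isometries $s_0,\dots,s_N$ with pairwise orthogonal ranges.
\end{cor}

\begin{proof}
Repeated use of Lemma~\ref{two}(i) gives intertwiners $v_0,\dots,v_N$ with $v_i^*v_j=\delta_{ij}\be$. Let $E$ support them all, take $y$ as in Lemma~\ref{two}(ii), and put $s_j=y^*v_j$. Then $s_i^*s_j=v_i^*Eyy^*Ev_j=\delta_{ij}\be$.
\end{proof}

\section{Interlacing projections}\label{interlacing}

\noindent
We now construct the two chains and compare their averages. Throughout this section, $r_1,\dots,r_N$ are pairwise orthogonal, asymptotically central projections, and $r_j\ge s_js_j^*$ for asymptotically central isometries $s_j$. We put
\[
q_0=0,\qquad q_j=r_1+\dots+r_j.
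\]

\begin{prop}\label{interlace}
There are an intertwiner $u$ with $u^*u=q_N$ and scalar projections $E_1,\dots,E_N$ such that
\[
uq_{j-1}u^*\le E_j\le uq_ju^*\quad\text{for }j=1,\dots,N.
\]
\end{prop}

\begin{proof}
We use induction on $N$, starting with $u=0$ for $N=0$. Suppose that $u$ and $E_1,\dots,E_{N-1}$ have been found for $r_1,\dots,r_{N-1}$. Write $q=q_{N-1}$, $r=r_N$ and $s=s_N$, and let $P$ be the projection $uu^*$.

Choose a scalar projection $E$ supporting $u$, so that $P\le E$. Take $y$ for $E$ as in Lemma~\ref{two}(ii), and put
\[
x=(\be-P)ys^*=ys^*-u(u^*y)s^*.
\]
This is an intertwiner with $u^*x=0$ and $x^*x\le ss^*\le r$. Apply Lemma~\ref{two}(i) to a scalar projection which dominates $E$ and supports $x$. We obtain an intertwiner $v$ with $v^*v=\be$, $Ev=0$, $u^*v=0$ and $x^*v=0$. Define the intertwiner
\[
\tilde u=u+x+v(r-x^*x)^{1/2}.
\]

The three summands have orthogonal ranges, so
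\[
\tilde u^*\tilde u=q+x^*x+(r-x^*x)=q_N.
\]
The last two summands vanish when multiplied on the right by $q$, so $\tilde uq=u$. Hence the inequalities for $j<N$ remain true with $\tilde u$ in place of $u$, and $\tilde uq\tilde u^*=P\le E$.

Finally, $E\tilde u=u+(E-P)ys^*$ and $us=uqs=0$. Since $Eyy^*E=E$, this gives
\[
E\tilde u\tilde u^*E=P+(E-P)yy^*(E-P)=P+(E-P)=E.
\]
As $\tilde u\tilde u^*$ is a projection, it follows that $E\le\tilde u\tilde u^*$. Thus $\tilde u$ and $E_N=E$ complete the induction.
\end{proof}

\begin{prop}\label{average}
Let $h=\frac1N(q_1+\dots+q_N)$. There are matrix algebras $F_n$, c.p.c.\ maps $\psi_n:A\to F_n$ and $*$-homomorphisms $\varphi_n:F_n\to A$ such that
\[
\limsup_{n\to\infty}\|\varphi_n\psi_n(a)-h_na\|\le2N^{-1/2}\|a\|\quad\text{for }a\in A.
\]
\end{prop}

\begin{proof}
Take $u$ and $E_j$ from Proposition~\ref{interlace}, and put $k=\frac1N(E_1+\dots+E_N)$. Define, termwise,
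\[
F=E_NB(H)E_N,\qquad\psi(a)=k^{1/2}\pi(a)k^{1/2},\qquad\varphi(T)=u^*Tu.
\]
Then $\psi$ is c.p.c.\ with values in $F$, and $\varphi$ is a $*$-homomorphism on $F$ because $E_N\le uu^*$.

By interlacing, the projections $uq_ju^*-E_j$ are pairwise orthogonal, so
\[
\|uhu^*-k\|=\frac1N\Big\|\sum_{j=1}^N(uq_ju^*-E_j)\Big\|\le\frac1N.
\]
The positive elements $uhu^*$ and $k$ commute, so their square roots differ by at most $N^{-1/2}$. Since $(uhu^*)^{1/2}=uh^{1/2}u^*$, multiplication by $u$ on the right yields
\[
\|uh^{1/2}-k^{1/2}u\|\le N^{-1/2}.
\]
Therefore $\varphi\psi(a)=(k^{1/2}u)^*\pi(a)(k^{1/2}u)$ is within $2N^{-1/2}\|a\|$ of
\[
h^{1/2}u^*\pi(a)uh^{1/2}\approx h^{1/2}q_Nah^{1/2}\approx ha.\qedhere
\]
\end{proof}

\section{Kirchberg algebras}\label{kirchberg}

\noindent
It remains to apply Proposition~\ref{average} to one family of projections, taken in two opposite orders.

\begin{thm}\label{main}
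Every Kirchberg algebra has nuclear dimension one. In particular, every Kirchberg algebra satisfying the UCT has nuclear dimension at most five.
\end{thm}

\begin{proof}
Let $A$ be a Kirchberg algebra, $\Ff\subset A$ a finite set of contractions and $\eps>0$.

Suppose first that $A$ is unital. Choose $N$ with $4N^{-1/2}<\eps$, and take $s_0,\dots,s_N$ from Corollary~\ref{isometries}. Put
\[
r_j=s_js_j^*\quad(1\le j\le N),\qquad r_0=\be-(r_1+\dots+r_N)\ge s_0s_0^*.
\]
Proposition~\ref{average} applies to $(r_0,r_1,\dots,r_{N-1})$ and to $(r_N,r_{N-1},\dots,r_1)$. The respective averages are
\[
h^{(0)}=\sum_{j=0}^N\Big(1-\frac jN\Big)r_j\qquad\text{and}\qquad h^{(1)}=\sum_{j=0}^N\frac jN\,r_j,
\]
and they add up to $\be$. So for large $n$ the resulting maps satisfy
\[
\|\varphi_n^{(0)}\psi_n^{(0)}(a)+\varphi_n^{(1)}\psi_n^{(1)}(a)-a\|<\eps\quad\text{for }a\in\Ff.
\]
The $\psi_n^{(i)}$ are c.p.c.\ and the $\varphi_n^{(i)}$ are $*$-homomorphisms on matrix algebras, so $\dimnuc A\le1$.

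If $A$ is not unital, (C) gives a nonzero projection $p\in A$ with $\|pap-a\|<\eps/2$ for $a\in\Ff$. The corner $pAp$ is a unital Kirchberg algebra. Approximate $p\Ff p$ within $\eps/2$ as above, and precompose the maps $\psi^{(i)}$ with $a\mapsto pap$. Again $\dimnuc A\le1$.

For the lower bound, nuclear dimension zero is by definition the same as decomposition rank zero, which for separable $C^*$-algebras means AF \cite[Example~4.1]{KW}. Since $A$ contains an infinite projection, it is not AF.
\end{proof}

The Cuntz algebras are Kirchberg algebras, so Theorem~\ref{main} also contains \cite[Theorem~7.4]{WZ}, with the exact value $\dimnuc\Oo_\infty=1$.

\section{Outlook}\label{outlook}

\noindent
Separability served only to index the approximations by integers. Replacing sequences by nets, indexed by pairs consisting of a finite self-adjoint set of contractions and a positive integer, gives the upper bound for every simple, nuclear, purely infinite $C^*$-algebra.

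Simplicity is essential for Lemma~\ref{compress}, because the map $a\mapsto waw^*$ respects ideals and $\psi$ need not. Our argument therefore does not recover the theorem of \cite{BGSW} that all separable, nuclear, $\Oo_\infty$-stable $C^*$-algebras have nuclear dimension one.

\begin{question}
Is there an ideal-related version of Proposition~\ref{interlace} which proves that theorem without classification of $\Oo_2$-stable maps?
\end{question}

\end{document}
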